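\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}

\title{First-Fit colorings of $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Grundy number $\Gamma(G)$ of a graph $G$ is the largest number of colors that the First-Fit algorithm uses on $G$ over all orderings of its vertices. Answering a question of Gy\'arf\'as and Lehel, Kierstead, Penrice and Trotter showed in 1995 that the Grundy number of a $P_5$-free graph is bounded by some function of its clique number. They also obtained an exponential bound, but for a different on-line algorithm.

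In this paper, we show that the optimal function for First-Fit is exponential: every $P_5$-free graph $G$ satisfies $\Gamma(G)\leq 2^{54\omega(G)}$, while $\Gamma(G)\geq 2^{\omega(G)}-1$ is possible for every value of $\omega(G)$. We further prove that the largest Grundy number of a $t$-colorable $2K_2$-free graph is $\Theta(t^3)$. As a consequence, for every graph $H$ we decide whether the Grundy number of $H$-free graphs is polynomial in the clique number, exponential, or unbounded. The exponential case occurs only for $H=P_5$.

\medskip
\noindent\textbf{Keywords:} First-Fit; Grundy number; on-line coloring; $P_5$-free graphs; $2K_2$-free graphs
\end{abstract}

\section{Introduction}

On-line coloring asks for a proper coloring of a graph whose vertices are revealed one at a time, each color being fixed as soon as its vertex appears. It has been investigated for trees, interval graphs, cocomparability graphs and many other classes; see the survey of Kierstead \cite{Kierstead}.

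In this paper, we consider the simplest on-line algorithm, {\it First-Fit}, which gives each vertex the least positive integer not yet used on its neighbors. All graphs are finite and simple, and all colorings are proper. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$. The {\it Grundy number} $\Gamma(G)$ is the maximum number of colors used by First-Fit over all orderings of $V(G)$. A graph is {\it $H$-free} if none of its induced subgraphs is isomorphic to $H$, and we put
\[
f_H(n)=\sup\{\Gamma(G): G \text{ is $H$-free and } \omega(G)\leq n\}.
\]

Among paths, the critical case is the five-vertex path $P_5$. Indeed, First-Fit uses only $\omega(G)$ colors on a $P_4$-free graph $G$ \cite{CS}, whereas no on-line algorithm colors all bipartite $P_6$-free graphs with a bounded number of colors \cite{GL88}. Gy\'arf\'as and Lehel \cite{GL91} gave an on-line algorithm for $P_5$-free graphs whose number of colors is bounded in terms of the clique number. They asked whether First-Fit has the same property, and whether an exponential bound can be achieved on-line. Kierstead, Penrice and Trotter answered the two questions separately.

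\begin{thm}[\cite{KPT}]\label{kpt}
The value $f_{P_5}(n)$ is finite for every $n$. Moreover, there is an on-line algorithm that colors every $P_5$-free graph $G$ with at most $(4^{\omega(G)}-1)/3$ colors.
\end{thm}

The algorithm in the second statement is not First-Fit, and the first statement rests on a Ramsey-type argument. Since then, sharp bounds for First-Fit have been found in some subclasses, such as $(P_5,K_4-e)$-free graphs \cite{CK}. Cie\'slik \cite{Cieslik} proved a quadratic lower bound that applies to every on-line algorithm, and Nguyen \cite{Nguyen} recently showed that the chromatic number of a $P_5$-free graph is polynomial in its clique number. However, we know of no exponential upper bound for First-Fit on the whole class. Theorem \ref{kpt} thus leaves the following problem open.

\begin{problem}\label{growth}
Is the growth of $f_{P_5}$ polynomial, exponential, or faster than exponential?
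\end{problem}

We solve Problem \ref{growth} here. The main point is the upper bound, which shows that First-Fit alone answers both questions of Gy\'arf\'as and Lehel.

\begin{thm}\label{main1}
For every $n\geq1$, we have $2^n-1\leq f_{P_5}(n)\leq 2^{54n}$.
\end{thm}

The behavior is different for $2K_2$-free graphs, which form a subclass of the $P_5$-free graphs.

\begin{thm}\label{main2}
Every $t$-colorable $2K_2$-free graph $G$ satisfies $\Gamma(G)\leq t+\binom{t}{2}+2\binom{t}{3}$. For every $t\geq3$, there is such a graph with $\Gamma(G)\geq\lfloor t/3\rfloor^3$.
\end{thm}

The trees $H$ for which $f_H$ is finite are known to be those with no induced $K_2+2K_1$ (see \cite{KPT}), where $+$ denotes disjoint union. The two theorems above yield a quantitative form of this classification.

\begin{thm}\label{main3}
Let $H$ be a graph.
\begin{itemize}
\item[(i)] If $H$ is $P_4$, $2K_2$, or an induced subgraph of $K_{1,r}+K_1$ for some $r\geq1$, then $f_H$ is bounded by a polynomial.
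\item[(ii)] If $H=P_5$, then $f_H(n)=2^{\Theta(n)}$.
\item[(iii)] In all other cases, $f_H(2)=\infty$.
\end{itemize}
\end{thm}

Our starting point is a construction of Lei, Ma, Miao, Shi and Wang \cite{LMMSW} from the study of recoloring. They obtain $t$-chromatic $P_5$-free graphs with up to $\binom t2$ color classes that dominate one another. Their idea is to prescribe two colorings at once, and to label each class of one coloring by its own pair of colors of the other. No induced $P_5$ arises because no label is repeated. We use this idea in both directions. For the upper bounds, we show that suitable First-Fit classes are \emph{forced} to have private labels, now consisting of up to three colors, since a repeated triple produces an induced $P_5$. For the lower bound in Theorem \ref{main2}, we prescribe two colorings with triples as labels.

The paper is arranged as follows. Section \ref{pre} contains notation and the lower bound of Theorem \ref{main1}. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{s1}, \ref{s2} and \ref{s3}, respectively. We close with an open problem.

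\section{Preliminaries}\label{pre}

Let $G$ be a graph and $X,Y\subseteq V(G)$. We write $x\sim y$ if $x$ and $y$ are adjacent, and $N(x)$ for the neighborhood of $x$. The set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$. We abbreviate $\chi(G[X])$, $\omega(G[X])$ and $\Gamma(G[X])$ to $\chi(X)$, $\omega(X)$ and $\Gamma(X)$, and call $X$ {\it connected} if it is nonempty and $G[X]$ is connected. Disjoint sets $X$ and $Y$ are {\it complete} to each other if all edges between them are present, and {\it anticomplete} if none is. We put $[n]=\{1,\ldots,n\}$.

A {\it wall} in $G$ is a sequence $\cM=(M_1,\ldots,M_k)$ of disjoint nonempty independent sets, called {\it rows}, such that for all $i<j$, every vertex of $M_j$ has a neighbor in $M_i$. For $i<j$, we say that $M_i$ is {\it below} $M_j$ and its vertices, and that these are {\it above} $M_i$. We write $|\cM|=k$. Every subsequence of a wall is a wall.

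The color classes of a First-Fit coloring form a wall. Conversely, if the rows of a wall are presented first and in order, then First-Fit gives color $i$ to $M_i$. Hence $\Gamma(G)$ is the maximum number of rows of a wall in $G$. In particular, $\Gamma(G)$ is the maximum of the Grundy numbers of the components of $G$.

The {\it trace} of a vertex $u$ on a row $M$ is $N_M(u)=N(u)\cap M$. Two distinct nonadjacent vertices {\it cross} on $M$ if neither of their traces on $M$ contains the other. A wall is {\it nested} if, for each row $M$, no two vertices of the wall above $M$ cross on $M$. A crossing gives an induced $2K_2$, so every wall in a $2K_2$-free graph is nested. This is a standard property of such graphs; compare \cite{BCH}.

The only external result needed for Theorem \ref{main1} is the following.

\begin{thm}[\cite{Gyarfas}]\label{gya}
Every nonempty $P_5$-free graph $G$ satisfies $\chi(G)\leq4^{\omega(G)-1}$.
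\end{thm}

We next give the lower bound of Theorem \ref{main1}. The construction is simple and may well be known. A related exponential effect of substitution on the Grundy number appears in \cite{AHL}.

\begin{proposition}\label{lower}
For every $n\geq1$, there is a $P_5$-free graph $G_n$ with $\chi(G_n)=\omega(G_n)=n$ and $\Gamma(G_n)\geq2^n-1$.
\end{proposition}

\begin{proof}
Let $G_1=K_1$. Suppose that $G_n$ has a wall $(M_1,\ldots,M_k)$ with $k=2^n-1$. Take disjoint copies $F_0,\ldots,F_{k+1}$ of $G_n$, and let $M_i^j$ be the copy of $M_i$ in $F_j$. To obtain $G_{n+1}$, add an independent set $\{x_1,\ldots,x_{k+1}\}$ and make $x_j$ complete to $F_0,\ldots,F_j$. Clearly $\chi(G_{n+1})=\omega(G_{n+1})=n+1$.

The graph $G_{n+1}$ arises by substituting copies of $G_n$ for vertices of a bipartite graph in which the neighborhoods on each side form a chain. That bipartite graph is $2K_2$-free, and substitution preserves $P_5$-freeness because $P_5$ has no nontrivial homogeneous set. So $G_{n+1}$ is $P_5$-free.

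For $i\in[k+1]$, let $L_i=\{x_i\}\cup\bigcup_{i<j\leq k+1}M_i^j$, which is independent. If $i<j$, then $x_j$ is complete to $M_i^j\subseteq L_i$. Also, $F_0$ is complete to every $x_i$. Hence $(L_1,\ldots,L_{k+1},M_1^0,\ldots,M_k^0)$ is a wall with $2k+1=2^{n+1}-1$ rows.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{s1}

In this section, we first bound the size of nested walls. We then show that an arbitrary wall is close enough to being nested for an induction on the clique number to succeed.

\subsection{Prerequisites}

The first lemma is the labeling argument described in the introduction.

\begin{lem}\label{nested}
A nested wall in a $t$-colorable $P_5$-free graph has at most $t+\binom t2+2\binom t3\leq t^3$ rows.
\end{lem}

\begin{proof}
Fix a $t$-coloring $\alpha$. At most $t$ rows contain a color that does not appear on the vertices of the wall above them. We assign labels to all other rows.

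Let $M$ be such a row. A vertex $z\in M$ {\it covers} a color $a$ if it is adjacent to every vertex of the wall above $M$ that has color $a$. Let $a$ be a color appearing on $M$. There are vertices of color $a$ above $M$, and their traces on $M$ are nonempty and form a chain. So some vertex of $M$ covers $a$, and its own color is not $a$.

Define a digraph on $M$ by $z\to z'$ if $z'$ covers $\alpha(z)$. It has no loops and no vertex of outdegree zero. Choose a shortest directed cycle $Z$. Vertices of the same color have the same outneighbors, so the colors on $Z$ are distinct. If $Z$ has length two, label $M$ by the unordered pair of colors on $Z$. Otherwise, give $M$ the label $(\alpha(z_1),\alpha(z_2),\alpha(z_3))$ for every subpath $z_1\to z_2\to z_3$ of $Z$. In this case $M$ receives at least three labels. It now suffices to show that no label is given to two rows. Suppose that rows $L$ and $M$ share a label, where $L$ is below $M$.

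\medskip
\noindent{\bf Case 1.} The label is a pair $\{a,b\}$.

Let $y_1,y_2\in L$ and $z_1,z_2\in M$ be the vertices of the two cycles, with colors $a,b$ in this order. Since $y_2$ covers $a$ and $y_1$ covers $b$, we have $z_1\sim y_2$ and $z_2\sim y_1$. Also $z_1\not\sim y_1$ and $z_2\not\sim y_2$, as their colors agree. So $z_1$ and $z_2$ cross on $L$, a contradiction.

\medskip
\noindent{\bf Case 2.} The label is a triple $(a,b,c)$.

Let $y_1\to y_2\to y_3$ in $L$ and $z_1\to z_2\to z_3$ in $M$ be the corresponding subpaths. We have $y_3\in N_L(z_2)\setminus N_L(z_3)$ and $y_2\not\sim z_2$. Since $z_2$ and $z_3$ do not cross on $L$, it follows that $y_2\not\sim z_3$.

The cycle chosen in $M$ is a shortest one, so $z_3$ does not cover $a$ and $z_1$ does not cover $b$. Thus there are vertices $w_a,w_b$ of the wall above $M$, of colors $a,b$ respectively, with $w_a\not\sim z_3$ and $w_b\not\sim z_1$. Now $z_2\in N_M(w_a)\setminus N_M(w_b)$ and $z_3\in N_M(w_b)\setminus N_M(w_a)$. As the wall is nested, $w_a\sim w_b$. Finally, $y_2$ covers $a$, so it is adjacent to $z_1$ and $w_a$. Hence $z_1y_2w_aw_bz_3$ is a path. Its ends lie in the same row, $\alpha(z_1)=\alpha(w_a)$, $\alpha(y_2)=\alpha(w_b)$, and the other three possible chords were excluded above. So it is an induced $P_5$, a contradiction.
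\end{proof}

We shall apply Lemma \ref{nested} in a form that tolerates exceptional rows.

\begin{lem}\label{robust}
Let $\cM$ be a wall in a $P_5$-free graph such that any two vertices cross on at most $b$ rows of $\cM$. Let $X$ be a set of vertices of $\cM$ that meets every row and satisfies $\chi(X)\leq t$. Suppose that for each $v\in X$, at most $d$ rows below $v$ are disjoint from $N(v)\cap X$. Then $|\cM|\leq t^3+t^4d+t^8b$.
\end{lem}

\begin{proof}
We may assume that $\cM$ is nonempty. Fix a $t$-coloring of $G[X]$. A set $R\subseteq X$ {\it blocks} a row $M$ if two vertices of $R$ cross on $M$, or some vertex of $R$ above $M$ has no neighbor in $M\cap X$. By hypothesis, $R$ blocks at most $|R|d+|R|^2b$ rows.

We choose sets $I_1,I_2,\ldots\subseteq X$ of size at most $t$, moving down the wall. Let $I_1$ consist of one vertex of $X$ in the top row. Given $I_1,\ldots,I_p$, let $R$ be their union, and let $M$ be the highest row below the row of $I_p$ that is not blocked by $R$. If there is no such row, stop. Otherwise, for each color appearing on $R$, the sets $N_M(v)\cap X$, where $v\in R$ has this color, are nonempty and form a chain. Pick a vertex in their intersection, and let $I_{p+1}$ be the set of vertices picked.

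Suppose that we stop at $I_s$, and let $R=I_1\cup\cdots\cup I_s$. Then $(I_s,\ldots,I_1)$ is a nested wall in $G[X]$. So $s\leq t^3$ by Lemma \ref{nested}, and $|R|\leq t^4$. Every row that was not chosen is blocked by $R$, and the bound follows.
\end{proof}

A {\it separation} of a graph is a triple $(D,D',S)$, where $D$ and $D'$ are anticomplete connected sets with $N(D)=N(D')=S$. We call $D$ and $D'$ its {\it sides}. The first two parts of the next lemma are folklore. The third part drives the induction.

\begin{lem}\label{sep}
Let $G$ be a connected $P_5$-free graph.
\begin{itemize}
\item[(a)] Any two anticomplete connected sets lie in opposite sides of some separation.
\item[(b)] If $(D,D',S)$ is a separation, then $S\neq\emptyset$ and every vertex of $S$ is complete to $D$ or to $D'$.
\item[(c)] If $(D,D',S)$ is a separation, then at most $\min\{\Gamma(D),\Gamma(D')\}$ rows of any wall meet both $D$ and $D'$.
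\end{itemize}
\end{lem}

\begin{proof}
For (a), let $S$ be a minimal set that is disjoint from the two given sets and separates them. Take the components of $G-S$ containing the two sets as the sides.

For (b), the set $S$ is nonempty since $G$ is connected. If $s\in S$ is complete to neither side, then there are edges $xy$ in $D$ and $x'y'$ in $D'$ such that $s$ is adjacent to $x,x'$ but not to $y,y'$. Then $yxsx'y'$ is an induced $P_5$.

For (c), note that a row meeting both sides is disjoint from $S$, by (b). So the neighbors in such a row of a vertex of $D$ lie in $D$. Hence the intersections of these rows with $D$ form a wall in $G[D]$, and the same holds for $D'$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

The lower bound is Proposition \ref{lower}. Put $C=2^{54}$. We prove by induction on $n$ that $\Gamma(G)\leq C^n$ for every $P_5$-free graph $G$ with $\omega(G)\leq n$. This is clear for $n=1$. So let $n\geq2$, assume without loss of generality that $G$ is connected, and let $\cM$ be a wall in $G$.

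Define the {\it order} of a separation $(D,D',S)$ to be $\sigma=n-\min\{\omega(D),\omega(D')\}$. By Lemma \ref{sep}(b), we have $1\leq\sigma\leq n-1$, and $S$ is the union of two sets with clique number at most $\sigma$. Thus $\omega(S)\leq2\sigma$. Theorem \ref{gya} gives the first property below. The second follows from Lemma \ref{sep}(c) and the induction hypothesis.

\medskip
\noindent{\bf (P1)} If $(D,D',S)$ has order $\sigma$, then $\chi(S)\leq16^\sigma/4$.

\smallskip
\noindent{\bf (P2)} At most $C^{n-\sigma}$ rows of $\cM$ meet both sides of a given separation of order $\sigma$.
\medskip

The rows with only one vertex together form a clique, so there are at most $n$ of them. By Lemma \ref{sep}(a), every other row meets both sides of some separation. Define the {\it order} of such a row to be the least order of such a separation, and let $\cM_\sigma$ be the wall formed by the rows of order $\sigma$.

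Fix $\sigma\in[n-1]$ with $\cM_\sigma$ nonempty, and put
\[
q=16^\sigma\qquad\text{and}\qquad b=qC^{n-\sigma}.
\]

\begin{claim}\label{cross}
Any two vertices cross on at most $b$ rows of $\cM_\sigma$.
\end{claim}

\begin{proof}
Let $u,v$ be distinct and nonadjacent. Choose a separation $(D,D',S)$ with $u\in D$ and $v\in D'$ whose order $\tau$ is as small as possible. By (P1), we can fix a coloring of $G[S]$ with at most $16^\tau/4$ colors. For each row $M\in\cM_\sigma$ on which $u$ and $v$ cross, choose $z_M\in N_M(u)\setminus N(v)$ and $z'_M\in N_M(v)\setminus N(u)$.

We divide these rows into groups. One group consists of the rows with $z_M,z'_M\notin S$. The rows with $z_M\in S$ are grouped by the color of $z_M$, and the remaining rows by the color of $z'_M$. There are at most $1+16^\tau/2\leq16^\tau$ groups.

We show that for each nonempty group $\cL$, there is a separation with $u$ and $v$ in opposite sides such that every row of $\cL$ meets both sides. For the first group, $(D,D',S)$ will do. For any other group, we may assume by symmetry that $\{z_M:M\in\cL\}$ is independent. The sets
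\[
\{u\}\cup\{z_M:M\in\cL\}\qquad\text{and}\qquad\{v\}\cup\{z'_M:M\in\cL\}
\]
are disjoint and connected. An edge between them must have the form $z_Mz'_L$ with $L\neq M$, and then $z_Luz_Mz'_Lv$ is an induced $P_5$. So the two sets are anticomplete, and Lemma \ref{sep}(a) gives the required separation.

This separation has order at least $\tau$ by the choice of $\tau$, and at least $\sigma$ by the definition of $\cM_\sigma$. By (P2), the total number of rows in all groups is at most $16^\tau C^{n-\max\{\sigma,\tau\}}$. Since $C\geq16$, this is at most $b$.
\end{proof}

\begin{claim}\label{disjoint}
Let $u,w\in V(G)$, and let $S,S'\subseteq V(G)$ satisfy $\chi(S),\chi(S')\leq q/4$. There are at most $q^8b$ rows $L\in\cM_\sigma$ such that $N_L(u)$ and $N_L(w)$ are nonempty and disjoint, $N_L(u)\subseteq S$ and $N_L(w)\subseteq S'$.
\end{claim}

\begin{proof}
Let $\cL$ be the wall formed by these rows, and let $X=\bigcup_{L\in\cL}(N_L(u)\cup N_L(w))$. Then $\chi(X)\leq q/2$.

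Consider $x\in N_L(u)$ with $L\in\cL$. We have $x\not\sim w$ because the traces are disjoint, and $x\neq w$ because $w$ has a neighbor in $L$. Let $L'\in\cL$ be a row below $x$ on which $x$ and $w$ do not cross. The traces of $x$ and $w$ on $L'$ are nonempty and comparable, so $x$ has a neighbor in $N_{L'}(w)\subseteq X$. By Claim \ref{cross}, this applies to all but at most $b$ rows of $\cL$ below $x$. The same argument works for $x\in N_L(w)$. Lemma \ref{robust} with $t=q/2$ and $d=b$ now gives $|\cL|\leq3(q/2)^8b\leq q^8b$.
\end{proof}

\begin{claim}\label{count}
$|\cM_\sigma|\leq q^{12}b$.
\end{claim}

\begin{proof}
For each $M\in\cM_\sigma$, fix a separation $(D_M,D'_M,S_M)$ of order $\sigma$ and vertices $p_M\in M\cap D_M$ and $p'_M\in M\cap D'_M$. By (P1), $\chi(S_M)\leq q/4$. A row $L$ disjoint from $D_M$ satisfies $N_L(p_M)\subseteq S_M$, and similarly for $D'_M$. So (P2) implies the following.

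\medskip
\noindent{\bf (P3)} For each $M\in\cM_\sigma$, all but at most $b$ rows $L\in\cM_\sigma$ are different from $M$ and satisfy $N_L(p_M)\subseteq S_M$ or $N_L(p'_M)\subseteq S_M$.
\medskip

Let $T$ be the top row of $\cM_\sigma$. By (P3), there are a vertex $u\in\{p_T,p'_T\}$ and a wall $\cL$ consisting of at least $(|\cM_\sigma|-b)/2$ rows of $\cM_\sigma$ such that $\emptyset\neq N_L(u)\subseteq S_T$ for every $L\in\cL$. Put $X=\bigcup_{L\in\cL}N_L(u)$. Then $X$ meets every row of $\cL$, and $\chi(X)\leq q/4$.

Let $v\in X$, and let $M$ be the row containing $v$. We bound the number of rows $L\in\cL$ below $M$ that are disjoint from $N(v)\cap X$, that is, for which $N_L(v)\cap N_L(u)=\emptyset$. Discard the at most $b$ exceptions in (P3) for $M$. Discard also the rows on which $v$ crosses $p_M$ or $p'_M$; by Claim \ref{cross}, there are at most $2b$ of them.

Let $L$ be one of the rows that remain. There is $p\in\{p_M,p'_M\}$ with $N_L(p)\subseteq S_M$. The vertices $v$ and $p$ both lie in $M$, so they are equal or nonadjacent, and their traces on $L$ are nonempty and comparable. Let $w\in\{v,p\}$ have the smaller of the two traces. Then $N_L(w)$ is nonempty, is contained in $S_M$, and is disjoint from $N_L(u)$. Since $w\in\{v,p_M,p'_M\}$, three applications of Claim \ref{disjoint} show that at most $3q^8b$ rows remain.

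Hence Lemma \ref{robust} applies to $\cL$ and $X$ with $t=q/4$ and $d=6q^8b\geq3b+3q^8b$. It gives
\[
|\cL|\leq (q/4)^3+6(q/4)^4q^8b+(q/4)^8b\leq q^{12}b/4.
\]
Therefore $|\cM_\sigma|\leq2|\cL|+b\leq q^{12}b$.
\end{proof}

By Claim \ref{count}, we have $|\cM_\sigma|\leq16^{13\sigma}C^{n-\sigma}=4^{-\sigma}C^n$ for every $\sigma\in[n-1]$. Consequently,
\[
|\cM|\leq n+\sum_{\sigma=1}^{n-1}4^{-\sigma}C^n\leq n+\frac{C^n}{3}\leq C^n,
\]
and Theorem \ref{main1} follows.\qed

\section{Proof of Theorem \ref{main2}}\label{s2}

A $2K_2$-free graph is $P_5$-free and all its walls are nested, so the upper bound follows from Lemma \ref{nested}. For the lower bound, let $m=\lfloor t/3\rfloor$. We construct a $3m$-colorable $2K_2$-free graph with a wall of $m^3$ rows.

Let $V=[m]^3\times\mathbb{Z}_3$, where the three coordinates of a point are indexed by $\mathbb{Z}_3$. We call $i$ the {\it type} of the vertex $(p,i)$. As in \cite{LMMSW}, we prescribe two colorings, namely $\phi(p,i)=p$ and $\alpha(p,i)=(i,p_i)$. Thus each class of $\phi$ receives its own triple of colors under $\alpha$. Joining all pairs that differ in both colorings would create an induced $2K_2$, so we omit further edges. Associate with $(p,i)$ the {\it ray}
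\[
R(p,i)=\{x\in[m]^3: x_i=p_i,\ x_{i+1}=p_{i+1},\ x_{i+2}\leq p_{i+2}\}.
\]
Let $G$ be the graph on $V$ in which two vertices are adjacent if and only if they have different colors under $\alpha$ and their rays are disjoint. Then $\alpha$ is a $3m$-coloring of $G$. Since $p\in R(p,i)$, the map $\phi$ is a coloring as well.

Write $u\approx v$ if $u$ and $v$ are adjacent in the complement of $G$. Vertices of different types satisfy $u\approx v$ exactly when their rays meet. From the definition, for distinct vertices we have
\begin{align}
(p,i)\approx(q,i)&\iff p_i=q_i,\label{same}\\
(p,i)\approx(q,i+1)&\iff p_{i+1}=q_{i+1},\ p_i\leq q_i\ \text{ and }\ q_{i+2}\leq p_{i+2}.\label{next}
\end{align}
In the situation of (\ref{next}), the two rays meet in the point whose coordinates $i,i+1,i+2$ are $p_i,q_{i+1},q_{i+2}$.

\begin{claim}
The classes of $\phi$, in decreasing lexicographic order of their colors, form a wall.
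\end{claim}

\begin{proof}
Let $q\neq p$, and suppose that $(q,i)$ has no neighbor in $\phi^{-1}(p)$. By (\ref{next}), the relation $(q,i)\approx(p,i+1)$ gives $q_{i+1}=p_{i+1}$ and $q_{i+2}\geq p_{i+2}$. By (\ref{same}), the relation $(q,i)\approx(p,i)$ gives $q_i=p_i$. So $q$ is lexicographically larger than $p$, which means that $\phi^{-1}(q)$ is below $\phi^{-1}(p)$.
\end{proof}

\begin{claim}
$G$ is $2K_2$-free.
\end{claim}

\begin{proof}
Suppose that the complement of $G$ has an induced $4$-cycle. Two of its vertices have the same type, say $u=(p,i)$ and $u'=(p',i)$.

Assume first that $u$ and $u'$ are opposite on the cycle. Then $p_i\neq p'_i$. By (\ref{same}) and (\ref{next}), every vertex $(r,j)\approx u$ with $j\in\{i,i+2\}$ has $r_i=p_i$, and likewise for $u'$. So the other two vertices of the cycle have type $i+1$. By (\ref{next}), both have color $(i+1,p_{i+1})$ under $\alpha$. They therefore form a chord, a contradiction.

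Hence opposite vertices have different types. Write the cycle as $u\approx v\approx w\approx u'\approx u$. Then $p_i=p'_i$, and neither $v$ nor $w$ has type $i$.

Suppose that $v$ and $w$ have the same type. Exchanging the roles of $\{u,u'\}$ and $\{v,w\}$ if necessary, we may assume that it is $i+1$. Then (\ref{same}) and (\ref{next}) give $p_{i+1}=p'_{i+1}$, so one of $R(u)$ and $R(u')$ contains the other. Thus $v\approx u'$ or $w\approx u$, a contradiction.

By symmetry, we are left with $v=(q,i+1)$ and $w=(r,i+2)$. Since $w\approx u'$, we have $r_i=p'_i=p_i$. The rays of $u$ and $v$ meet in the point of $R(v)$ whose coordinate $i$ is $p_i$. The rays of $v$ and $w$ meet in the point of $R(v)$ whose coordinate $i$ is $r_i$. These points coincide, so $u\approx w$, a contradiction.
\end{proof}

The two claims prove Theorem \ref{main2}.\qed

\section{Proof of Theorem \ref{main3}}\label{s3}

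Statement (ii) is Theorem \ref{main1}. We now prove (i). We have $f_{P_4}(n)=n$ by \cite{CS}. Wagon \cite{Wagon} proved that every $2K_2$-free graph $G$ satisfies $\chi(G)\leq\binom{\omega(G)+1}{2}$, so $f_{2K_2}(n)=O(n^6)$ by Theorem \ref{main2}. The next claim covers the remaining graphs in (i).

\begin{claim}
If $G$ is $(K_{1,r}+K_1)$-free and $\omega(G)\leq n$, then $\Gamma(G)\leq2nd^2$, where $d=\binom{r+n-2}{r-1}$.
\end{claim}

\begin{proof}
For distinct nonadjacent vertices $u$ and $x$, the set $N(u)\setminus N(x)$ contains no independent set of size $r$ and no clique of size $n$. By the Erd\H{o}s--Szekeres bound for Ramsey numbers,
\begin{equation}\label{ramsey}
|N(u)\setminus N(x)|<d.
\end{equation}
So $G-N(x)$ is $d$-colorable for every $x$. As $x$ ranges over a maximum clique, these subgraphs cover $V(G)$. Hence $\chi(G)\leq nd$.

A wall with $k$ rows therefore contains an independent set $\{x_1,\ldots,x_s\}$ with $s\geq k/(nd)$ whose vertices lie in distinct rows. Let $x_s$ be the highest of them. For $i<s$, let $y_i$ be a neighbor of $x_s$ in the row of $x_i$. By (\ref{ramsey}) for the pair $(x_s,x_j)$, each $x_j$ with $j<s$ is adjacent to more than $s-1-d$ of the vertices $y_i$. By (\ref{ramsey}) for the pair $(y_i,x_i)$, each $y_i$ is adjacent to fewer than $d$ of the vertices $x_j$. Double counting gives $s\leq2d$, so $k\leq2nd^2$.
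\end{proof}

For (iii), we use two standard examples. Attaching a new leaf to every vertex of a tree adds a bottom row to each of its walls. So trees have unbounded Grundy number, and $f_H(2)=\infty$ if $H$ contains a cycle. Next, the graph obtained from $K_{k,k}$ by deleting a perfect matching is $(K_2+2K_1)$-free, and the deleted pairs form a wall with $k$ rows. So $f_H(2)=\infty$ if $H$ contains an induced $K_2+2K_1$.

It remains to check that every forest $H$ with no induced $K_2+2K_1$ is listed in (i) or (ii). This is clear if $H$ has no edge. Otherwise $H$ has at most two components. If both contain an edge, then both are cliques and $H=2K_2$. If one is a single vertex, then the other has no induced $P_4$ and is a star. Finally, let $H$ be a tree other than a star. Suppose that some vertex $c$ has degree at least three. Choose a path $cxy$ and two further neighbors of $c$. These two neighbors, together with $x$ and $y$, induce $K_2+2K_1$, a contradiction. So $H$ is a path. Since $P_6$ contains an induced $K_2+2K_1$, the path is $P_4$ or $P_5$.\qed

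\section{Conclusion}

Theorem \ref{main1} determines $\log f_{P_5}(n)$ up to a constant factor. It does not determine the base of the exponential, and we have not tried to optimize the constant $54$. This suggests the following problem.

\begin{problem}\label{base}
Is $f_{P_5}(n)=2^{(1+o(1))n}$?
\end{problem}

The proof of Claim \ref{count} indicates where to look for better examples. Its estimates are polynomial in the chromatic numbers of the separating sets. If we use the polynomial bound of Nguyen \cite{Nguyen} in place of Theorem \ref{gya}, the factor $16^{13\sigma}$ becomes a polynomial in $\sigma$. So the base is governed by separations of small order, like those in Proposition \ref{lower}. We also point out that Proposition \ref{lower} concerns First-Fit only. Our results do not decide whether some other on-line algorithm colors $P_5$-free graphs with a number of colors polynomial in the clique number.

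\end{document}
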